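# A sharp Runge theorem for general high-order rogue waves in the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** The general rogue waves of Ohta and Yang are shown to approximate arbitrary local solutions of the focusing nonlinear Schrödinger equation. If every time slice of an open space-time set is an interval, then every smooth solution on that set is a limit of rogue waves on the fixed unit background. The convergence is locally uniform with all derivatives, and finitely many derivatives can be matched exactly at finitely many points. The set may be non-convex or disconnected, and the solution may be arbitrarily large. For a set equal to the interior of its closure, the slice condition is also necessary. Consequently a rogue wave can have peaks of exactly prescribed heights at any finitely many points, and its crest can follow any prescribed path to any accuracy.

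## 1. Introduction

Rogue waves of the focusing nonlinear Schrödinger (NLS) equation are rational solutions that emerge from a plane wave and return to it. After the work of Peregrine [1], higher-order examples were found in [2, 3]. Ohta and Yang [4] gave determinant formulae for every order $N$, with $N-1$ complex parameters besides translations, and observed that these parameters arrange the peaks in regular patterns. Constructions by Darboux transformations were given in [5, 6]. The shapes of these solutions have since been studied mainly in two limits. For large parameters, the peaks are located by roots of Yablonskii–Vorob'ev, Adler–Moser or Umemura polynomials [7–10]. For large order and special parameters, rescaling produces the rogue waves of infinite order [11, 12]. These results describe particular families of shapes, and leave open which shapes can occur at all.

This is an approximation problem of Runge type. For the heat equation, Jones [13] characterized by their time slices the domains on which local solutions are limits of global ones. Results for the linear Schrödinger equation are due to Kalmes [14] and to Enciso and Peralta-Salas [15]. Burgers' equation was treated by linearization in [16], and limits of reflectionless solutions of the KdV equation were studied by Marchenko [17].

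In this article we prove a Runge theorem for the NLS equation, with the sharp geometric condition and with the rogue waves of [4] as approximants. The linear theorems cannot simply be perturbed, because the target solution is not small and the approximants are uncontrolled away from the domain. We instead deform rogue waves through exact solutions, and show that these deformations fill a dense set of directions.

## 2. Approximation by general rogue waves

We consider the equation
$$iu_t=u_{xx}+2|u|^2u. \tag{1}$$
Let $a(\kappa)=1+a_1\kappa+a_3\kappa^3+a_5\kappa^5+\cdots$ be a complex polynomial, and let $\bar a$ have the conjugate coefficients. Denote by $m^{(n)}_{jl}$ the coefficient of $\kappa^{2j-1}\nu^{2l-1}$ in
$$a(\kappa)\bar a(\nu)\,\frac{(-p/q)^n}{p+q}\,e^{(p+q)x-i(p^2-q^2)t},\qquad p=e^\kappa,\quad q=e^\nu, \tag{2}$$
and put
$$u_N=(-1)^Ne^{-2it}\,\frac{\tau_1}{\tau_0},\qquad \tau_n=\det_{1\le j,l\le N}\big(m^{(n)}_{jl}\big).$$
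These are the solutions of [4, Theorems 1 and 2], written with a generating function. It is proved there that $\tau_0>0$, that $u_N$ solves (1), and that $e^{2it}u_N$ is rational and tends to $1$ as $x^2+t^2\to\infty$. We write $\mathcal R$ for the set of all these rogue waves, including $u_0=e^{-2it}$.

The *slices* of a set $\Omega\subset\mathbb R^2$ are the sets $\Omega_t=\{x:(x,t)\in\Omega\}$.

**Theorem 1.** Let $\Omega\subset\mathbb R^2$ be open.

(a) Suppose that every nonempty slice of $\Omega$ is an interval. Let $u$ be a smooth solution of (1) on $\Omega$, let $K_0\subset\Omega$ be compact, and let $\Sigma\subset K_0$ be finite. For every integer $d\ge0$ and every $\varepsilon>0$ there is $w\in\mathcal R$ such that, for all $j+l\le d$,
$$|\partial_x^j\partial_t^l(w-u)|<\varepsilon\ \text{ on }K_0,\qquad \partial_x^j\partial_t^l(w-u)=0\ \text{ on }\Sigma .$$

(b) Suppose that $\Omega$ is the interior of its closure and has a disconnected slice. Then some smooth solution on $\Omega$ is not a $C^1_{\rm loc}(\Omega)$ limit of smooth solutions on $\mathbb R^2$. In particular it is not such a limit of rogue waves.

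We add two comments. First, no rescaling or change of background is made in (a). Only $N$ and $a_1,a_3,\dots,a_{2N-1}$ are chosen. Secondly, $u$ need not be analytic, satisfy a boundary condition, or extend beyond $\Omega$. The set $\Omega$ may be a thin neighbourhood of a winding curve $x=X(t)$, or a union of disjoint time slabs carrying unrelated solutions. Both cases are used in Section 4.

## 3. Derivation of the approximation theorem

The argument runs as follows. We first show that $\mathcal R$ is invariant under pairs of Darboux transformations. On a curved strip the solutions of (1) form a Banach manifold, and we prove that infinitesimal Darboux transformations span a dense subspace of each tangent space. It follows that the closure of $\mathcal R$ is open as well as closed. Interpolation, general domains and part (b) are treated last.

### 3.1 Rogue waves as Darboux transforms

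Equation (1) is the compatibility condition of the Zakharov–Shabat system
$$\Psi_x=U\Psi,\qquad \Psi_t=V\Psi, \tag{3}$$
where $\sigma_3=\mathrm{diag}(1,-1)$ and
$$Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad U=-i\lambda\sigma_3+Q,\qquad V=2i\lambda^2\sigma_3-2\lambda Q-i\sigma_3(Q_x-Q^2).$$
We let $\Psi$ be the matrix solution equal to $I$ at a base point $z_0$. It is entire in $\lambda$ and has determinant $1$.

We use the classical Darboux transformation at $\lambda=i$ (see [6, 18]). Let $\psi\ne0$ be a vector solution of (3) at $\lambda=i$, and let $P=\psi\psi^\dagger/|\psi|^2$. Then
$$\tilde u=u+4P_{12}$$
solves (1), and multiplication by
$$g_P(\lambda)=I-\frac{2i}{\lambda+i}P$$
takes solutions of (3) for $u$ to solutions for $\tilde u$. We write $\tilde u=\mathcal D_\Pi u$, where $\Pi=P(z_0)$ is an arbitrary orthogonal projector of rank one. The columns of $g_P(i)\Psi(i)$ solve the new system and span the range of $I-P$. The transformation that they generate has projector $I-P$, so
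$$\mathcal D_{I-\Pi}\mathcal D_\Pi u=u. \tag{4}$$

The link between Darboux transformations and Gram determinants is familiar [5, 6]. We need it for every choice of $\psi$, so we include a proof.

**Lemma 1.** Each $\mathcal D_\Pi$ maps $\mathcal R$ into $-\mathcal R$, and $-\mathcal R$ into $\mathcal R$.

**Proof.** Put $\zeta=\cosh\kappa$, $\lambda=i\zeta$ and
$$\chi(\kappa)=a(\kappa)\,e^{px-ip^2t}\,e^{-it\sigma_3}\begin{pmatrix}1\\-1/p\end{pmatrix}.$$
After division by $e^{x\cosh\kappa-it\cosh2\kappa}$, this vector solves (3) for $u_0$. That scalar factor is even in $\kappa$ and does not affect projectors.

Let $\phi$ be the odd part of $\chi$ in $\kappa$. Define $G_0=I$ and $G_j=g_{P_j}G_{j-1}$, where $P_j$ projects onto the coefficient $\psi_j$ of $\kappa^{2j-1}$ in $G_{j-1}\phi$. Each $g_{P_j}$ is even in $\kappa$ and annihilates $\psi_j$ at $\kappa=0$. Thus, inductively, $G_j\phi=O(\kappa^{2j+1})$.

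Now $\det g_P=\tanh^2(\kappa/2)$, and $\det(\chi,\phi)$ has a simple zero at $\kappa=0$. Hence $\det(G_j\chi,G_j\phi)$ vanishes to order exactly $2j+1$. The vectors $\eta_j=(G_j\chi)|_{\kappa=0}$ and $\psi_{j+1}$ are therefore independent, and the induction continues. Up to the scalar factor, they form a basis of solutions at $\lambda=i$ for the $j$-th Darboux transform
$$w_j=u_0+4(P_1+\cdots+P_j)_{12}.$$

We claim that $w_N=(-1)^Nu_N$. Put $e_j=\psi_j/|\psi_j|$ and $f_j=e_j^\dagger G_{j-1}\phi/(\zeta+1)$. Write $\phi^*(\nu)=\phi(\bar\nu)^\dagger$ and $\zeta'=\cosh\nu$. Since
$$I-g_P=\frac{2P}{\zeta+1},\qquad I-g_P^*(\nu)g_P(\kappa)=\frac{2(\zeta+\zeta')P}{(\zeta+1)(\zeta'+1)},$$
telescoping gives
$$\phi-G_N\phi=2\sum_{j=1}^Ne_jf_j,\qquad \frac{\phi^*\phi-(G_N\phi)^*(G_N\phi)}{2(\zeta+\zeta')}=\sum_{j=1}^Nf_j^*(\nu)f_j(\kappa). \tag{5}$$
Moreover $2(\zeta+\zeta')=(p+q)(1+1/(pq))$, so $\chi^*\chi/(2(\zeta+\zeta'))$ is the function (2) with $n=0$.

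Let $M=(m^{(0)}_{jl})$ and $E=(e_1,\dots,e_N)$. For $l\le N$, let $F_{jl}$ and the $l$-th column of $\Phi$ be the coefficients of $\kappa^{2l-1}$ in $f_j$ and $\chi$, respectively. Then (5) gives $\Phi=2EF$ and $M^T=F^\dagger F$. Hence
$$\Phi(M^T)^{-1}\Phi^\dagger=4EE^\dagger=4(P_1+\cdots+P_N).$$
Write the rows of $\Phi$ as $e^{-it}b^T$ and $-e^{it}c^T$. The identity $(-p/q-1)/(p+q)=-1/q$ gives $(m^{(1)}_{jl})=M-bc^\dagger$. Therefore
$$w_N=e^{-2it}(1-c^\dagger M^{-1}b)=e^{-2it}\tau_1/\tau_0,$$
as claimed.

Adding $s\in\mathbb C$ to $a_{2N+1}$ leaves $w_N$ unchanged and adds $s\eta_N$ to $\psi_{N+1}$. So every transform of $w_N$ is some $w_{N+1}$, except the one generated by $\eta_N$. For $N\ge1$, the vector $\eta_N$ spans the range of $I-P_N$ and gives $w_{N-1}$. For $N=0$ it gives $-u_0$. The symmetry $(u,\psi)\mapsto(-u,\sigma_3\psi)$ finishes the proof. ∎

### 3.2 The manifold of solutions on a curved strip

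A *strip* is a set
$$K=\{(x,t):T_0\le t\le T_1,\ \alpha(t)\le x\le\beta(t)\}$$
with $T_0<T_1$ and smooth functions $\alpha<\beta$. We take $z_0=(\alpha(T_0),T_0)$.

Fix an integer $k\ge4$. Let $Y$ be the Banach algebra of functions on $K$ that belong to $C([T_0,T_1];H^k(0,1))$ once each slice is mapped affinely onto $[0,1]$. Its norm is $\|f\|=\sup_t\|f(\cdot,t)\|_{H^k(K_t)}$.

Let $\mathcal S\subset Y$ be the closed set of solutions of (1) in the interior of $K$. For $u\in\mathcal S$, let $\mathcal T_u\subset Y$ be the real linear space of solutions of
$$iv_t=v_{xx}+4|u|^2v+2u^2\bar v. \tag{6}$$
No boundary conditions are imposed. The equations show that $u,u_x,v,v_x\in C^1(K)$, which suffices for (3) and for Darboux transformations.

Let $\mathcal E:Y\to C([T_0,T_1];H^k(\mathbb R))$ be a linear extension operator acting slice by slice, bounded in each $H^l$ with $0\le l\le k$. Higher-order reflection followed by a cutoff provides one. Define
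$$\mathcal Jf=-i\int_{T_0}^te^{-i(t-s)\partial_x^2}\mathcal Ef(s)\,ds\,\Big|_K,\qquad \Theta(u)=u-2\mathcal J(|u|^2u).$$
Then $(i\partial_t-\partial_x^2)\mathcal Jf=f$, and
$$\|\mathcal Jf(t)\|_{H^l(K_t)}\le C\int_{T_0}^t\|f(s)\|_{H^l(K_s)}\,ds,\qquad 0\le l\le k. \tag{7}$$
By this Volterra bound, $\Theta'(u)$ is invertible, so $\Theta$ is a local diffeomorphism of the real Banach space $Y$. With $\mathcal N=\{f\in Y:if_t=f_{xx}\}$ we have
$$\mathcal S=\Theta^{-1}(\mathcal N),\qquad \mathcal T_u=\Theta'(u)^{-1}\mathcal N .$$
Thus $\mathcal S$ is a Banach manifold with tangent spaces $\mathcal T_u$.

We also use the forced equation
$$iw_t=w_{xx}+2|w|^2w+sF,\qquad F\in C_c^\infty(\mathbb R^2),\quad s\in\mathbb R. \tag{8}$$
It has a unique global solution $w^s$ that vanishes in the distant past and is continuous in $t$ with values in every $H^l(\mathbb R)$. On bounded time intervals, $w^s$ depends smoothly on $s$. This is the standard subcritical theory [19]. Indeed, the mass identity bounds the $L^2$ norm, the energy then changes at a rate at most $C(1+\|w\|_{L^3}^3)$, and the Gagliardo–Nirenberg inequality gives an $H^1$ bound.

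Suppose that $u$ is a smooth solution near $K$. Cut it off outside a neighbourhood of $K$, and let $F$ be the resulting error in (1). Then $F=0$ on $K$, and $s\mapsto w^s|_K$ joins $0$ to $u$ in $\mathcal S$. The plane waves $se^{-2is^2t}$ join $0$ to $u_0$. Hence *every solution that is smooth near $K$ lies in the same connected component of $\mathcal S$ as $u_0$.*

### 3.3 Completeness of squared eigenfunctions

Completeness of squared eigenfunctions on the line, at a fixed time, is due to Kaup [20]. We need a space-time version on $K$, without loss of derivatives. We integrate both equations of the Lax pair together, as in Fokas's method [21], and conclude by a Phragmén–Lindelöf argument of the kind used in Keldysh's completeness theorems. The following estimate handles the curved boundary.

**Lemma 2.** Let $\epsilon=\pm1$, and let $\omega$ be a unit complex number that is neither real nor imaginary. Put $t_*=T_0$ if $\mathrm{Re}(i\epsilon\omega^2)<0$, and $t_*=T_1$ otherwise. Suppose that $f,g,h\in Y$ satisfy
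$$f_x=r\omega f+g,\qquad f_t=i\epsilon f_{xx}+h .$$
Then for $r\ge r_0$,
$$\|f\|\le C\big(\|f(\cdot,t_*)\|_{H^k}+r^{-1}\|g\|+r^{-2}\|h\|\big),$$
where $r_0$ and $C$ depend only on $K$, $k$ and $\omega$.

**Proof.** The equations commute with $\partial_x$. It therefore suffices to prove the estimate for distributional solutions, in the norm $\|f\|_0=\sup_t\|f\|_{L^2(K_t)}$. By reflections in $x$ and $t$, we may assume that $\mathrm{Re}\,\omega<0$ and $t_*=T_0$.

Choose $\varrho\in C_c^\infty(0,1)$ with $\int\varrho(y)e^{\omega y}dy=1$, and set
$$\langle f\rangle(t)=\int r\varrho\big(r(x-\alpha(t))\big)f(x,t)\,dx .$$
For large $r$ the test function is supported inside the slice. We have $|\langle g\rangle|\le Cr^{1/2}\|g\|_0$ and $|\langle g_x\rangle|\le Cr^{3/2}\|g\|_0$. The two equations give
$$\frac{d}{dt}\langle f\rangle=(i\epsilon\omega^2r^2+\alpha'\omega r)\langle f\rangle+\big\langle i\epsilon(r\omega g+g_x)+\alpha'g+h\big\rangle .$$
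For large $r$, the coefficient of $\langle f\rangle$ has real part at most $-cr^2$ with $c>0$. Hence
$$|\langle f\rangle|\le Cr^{1/2}\big(\|f(\cdot,T_0)\|_{L^2}+r^{-1}\|g\|_0+r^{-2}\|h\|_0\big).$$

Integrating the first equation gives $f=f(\alpha(t),t)e^{r\omega(x-\alpha(t))}+f_1$, where $\|f_1\|_0\le Cr^{-1}\|g\|_0$ by Young's inequality. The normalization of $\varrho$ gives $f(\alpha(t),t)=\langle f\rangle-\langle f_1\rangle$. The exponential has $L^2$ norm at most $Cr^{-1/2}$, and the estimate follows. ∎

**Lemma 3.** Let $u\in\mathcal S$. Let $\mu$ be a continuous complex linear functional on the off-diagonal matrices with entries in $Y$. Suppose that
$$\mu\big([\sigma_3,\Psi L\Psi^{-1}]\big)=0 \tag{9}$$
for all $\lambda\in\mathbb C$ and all constant traceless $L$. Then $\mu(R)=0$ whenever $R=\begin{pmatrix}0&v\\-\bar v&0\end{pmatrix}$ with $v\in\mathcal T_u$.

**Proof.** Write $\{Q,R\}=QR+RQ$. Consider the system
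$$B_x=[U,B]+R,\qquad B_t=[V,B]-2\lambda R-i\sigma_3\big(R_x-\{Q,R\}\big) \tag{10}$$
for a traceless matrix $B$. Its compatibility condition is (6). So it has a unique solution for each value of $B(z_0)$, and the entries of $B$ lie in $Y$.

Two solutions differ by some $\Psi L\Psi^{-1}$. By (9), the number
$$\Gamma(\lambda)=\mu([\sigma_3,B])$$
does not depend on which solution is used. Taking $B(z_0)=0$ and applying Gronwall's inequality, we see that $\Gamma$ is entire and $|\Gamma(\lambda)|\le Ce^{C|\lambda|^2}$.

We now choose a different $B$ for large $\lambda$ on any fixed ray off the coordinate axes. Split $B=D+A$ into its diagonal and off-diagonal parts, and put $W=R+[Q,D]$. The first equation in (10) reads
$$A_x=-2i\lambda\sigma_3A+W,\qquad D_x=[Q,A]. \tag{11}$$
Using (11) to eliminate $\lambda$ from the second equation, we get
$$A_t=-i\sigma_3A_{xx}+i\sigma_3\big(2Q^2A+[Q,[Q,A]]\big),\qquad D_t=i\sigma_3\big(\{Q,A_x\}-\{Q_x,A\}\big). \tag{12}$$
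Thus Lemma 2 applies to each off-diagonal entry $f$ of $A$. Here $g$ is the corresponding entry of $W$, $r=2|\lambda|$, $r\omega=\mp2i\lambda$ and $\epsilon=\mp1$.

Impose $D(z_0)=0$. For each of the two entries, with its own $t_*$, also impose
$$f(\cdot,t_*)=(\partial_x-r\omega)^{-1}\mathcal Eg(\cdot,t_*)\quad\text{on }K_{t_*}. \tag{13}$$
The inverse is the Fourier multiplier on $H^k(\mathbb R)$, whose norm is at most $C/r$. By (11), the two sides of (13) always differ by a multiple of $e^{r\omega x}$. We have therefore imposed three affine conditions on the three components of $B(z_0)$.

If these conditions hold, then (11) and (12) give $\|D\|\le C\|A\|$, and Lemma 2 gives
$$\|A\|\le Cr^{-1}\|W\|+Cr^{-2}\|A\|\le Cr^{-1}(\|R\|+\|A\|).$$
For large $r$ it follows that
$$\|A\|+\|D\|\le Cr^{-1}\|R\|. \tag{14}$$
Applied with $R=0$, this shows that the linear part of the three conditions is injective. They can therefore be satisfied.

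For this choice of $B$, consider
$$i\lambda[\sigma_3,B]=2i\lambda\sigma_3A=R+[Q,D]-A_x .$$
By (14), it stays bounded in $Y$ and tends to $R$ in $H^{k-1}(K_t)$ for each $t$. It thus tends to $R$ weakly in $H^k(K_t)$ for each $t$.

A bounded sequence in $Y$ that converges weakly at each time to an element of $Y$ converges weakly in $Y$. To see this, embed $Y$ in the continuous functions on the product of $[T_0,T_1]$ with the weakly compact unit ball of $H^k(0,1)^*$. Then apply the Hahn–Banach, Riesz and dominated convergence theorems.

Hence $i\lambda\Gamma(\lambda)\to\mu(R)$ along the ray. The eight rays $\arg\lambda=\pi/8+j\pi/4$ bound sectors of opening $\pi/4$, and $\lambda\Gamma(\lambda)$ has order at most $2$. By the Phragmén–Lindelöf theorem it is bounded, hence constant. It vanishes at $\lambda=0$, so $\mu(R)=0$. ∎

### 3.4 Density on a curved strip

For $n\ge1$ and a smooth curve of projectors $\Pi(s)$ with $\Pi(0)=\Pi$, define
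$$\mathcal F_s=\mathcal D_{I-\Pi}^{\,n}\,\mathcal D_{\Pi(s)}\,\mathcal D_\Pi^{\,n-1}.$$
There are $2n$ factors, so $\mathcal F_s$ preserves $\mathcal R$ by Lemma 1. By (4), $\mathcal F_0$ is the identity on $\mathcal S$.

The map $(s,u)\mapsto\mathcal F_su$ extends to a smooth map $\mathbb R\times Y\to Y$. Indeed, for any $u\in Y$ we can define $\psi$ by integrating (3) along the left edge of $K$ and then along the slices. This $\psi$ has entries in $Y$, never vanishes, and depends smoothly on $u$ and on its initial value.

For $u\in\mathcal S$, we call $\partial_s\mathcal F_su|_{s=0}\in\mathcal T_u$ a *Darboux variation* of $u$.

**Lemma 4.** For every $u\in\mathcal S$, the real span of the Darboux variations is dense in $\mathcal T_u$.

**Proof.** Take a continuous real linear functional on $Y$ that annihilates all Darboux variations. Identify $Y$ with the off-diagonal skew-Hermitian matrices, and extend the functional complex linearly to a functional $\mu$ on all off-diagonal matrices. By Lemma 3 and the Hahn–Banach theorem, it suffices to prove (9).

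Let $\gamma=(\lambda-i)/(\lambda+i)$, so that $g_P=I-P+\gamma P$ and $g_{I-P}g_P=\gamma I$. Let $G_s$ be $\gamma^{-n}$ times the product of the $2n$ Darboux matrices in $\mathcal F_s$. Then $G_0=I$, and the normalized solution of (3) for $\mathcal F_su$ is $G_s\Psi G_s(z_0)^{-1}$.

Let a dot denote $\partial_s$ at $s=0$. The matrix $\dot G$ is rational in $\lambda$, has poles only at $\pm i$, and vanishes at infinity. We have
$$\dot Q=\lim_{\lambda\to\infty}i\lambda[\sigma_3,\dot G],\qquad \dot G(z_0)=(\gamma-1)\,g_\Pi^{-n}\,\dot\Pi\,g_\Pi^{\,n-1}.$$
Since $\dot\Psi\Psi^{-1}=\dot G-\Psi\dot G(z_0)\Psi^{-1}$ is entire,
$$\dot Q=\frac1{2\pi}\oint_{|\lambda|=2}\big[\sigma_3,\Psi\dot G(z_0)\Psi^{-1}\big]\,d\lambda .$$

Let $L\neq0$ be a nilpotent $2\times2$ matrix, and let $\Pi$ project onto its range. Then $L=\Pi L(I-\Pi)$, and both $L+L^\dagger$ and $i(L-L^\dagger)$ are possible values of $\dot\Pi$. By complex linearity we may replace $\dot\Pi$ by $L$ in the equation $\mu(\dot Q)=0$. As $g_\Pi^{-n}Lg_\Pi^{n-1}=\gamma^{-n}L$, this gives
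$$\oint_{|\lambda|=2}\frac{(\lambda+i)^{n-1}}{(\lambda-i)^n}\,\mu\big([\sigma_3,\Psi L\Psi^{-1}]\big)\,d\lambda=0,\qquad n=1,2,\dots$$
By induction on $n$, the entire function in (9) vanishes to infinite order at $\lambda=i$, and hence identically. Nilpotent matrices span the traceless ones, so (9) holds. ∎

The passage from dense tangent directions to a dense orbit is an argument of Chow–Rashevsky type; compare [22, 23]. We give it directly, using Ekeland's principle [24].

**Theorem 2.** Every solution of (1) that is smooth near a strip $K$ belongs to the closure of $\mathcal R$ in $Y$.

**Proof.** Let $\mathcal A\subset\mathcal S$ be this closure. It contains $u_0$ and is preserved by every $\mathcal F_s$. By Section 3.2, it suffices to show that $\mathcal A$ is open in $\mathcal S$.

Fix a point of $\mathcal A$, and use $\Theta$ to identify a neighbourhood of it in $\mathcal S$ with an open ball in $\mathcal N$. Let $y_0$ be the centre of this ball and $4\rho$ its radius, and let $\mathcal A'$ be the part of it corresponding to $\mathcal A$.

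Take $y\in\mathcal N$ with $\|y-y_0\|<\rho$. The set $\mathcal A''=\{y'\in\mathcal A':\|y'-y\|\le2\rho\}$ is complete. Ekeland's principle gives $y_1\in\mathcal A''$ such that $\delta:=\|y_1-y\|<\rho$ and
$$\|y'-y\|\ge\delta-\tfrac12\|y'-y_1\|\qquad\text{for all }y'\in\mathcal A''. \tag{15}$$

Suppose that $\delta>0$. Compositions $\mathcal F^{(1)}_{c_1s}\cdots\mathcal F^{(n)}_{c_ns}$ produce curves in $\mathcal A$ whose initial velocity is any real combination of Darboux variations. By Lemma 4, there is therefore a curve $y(s)=y_1+se+o(s)$ in $\mathcal A''$ with $\|e-(y-y_1)\|\le\delta/4$. For small $s>0$,
$$\|y(s)-y\|\le\delta-\tfrac34s\delta+o(s),\qquad \tfrac12\|y(s)-y_1\|\le\tfrac58s\delta+o(s).$$
This contradicts (15). Hence $y=y_1\in\mathcal A'$, and $\mathcal A$ is open. ∎

### 3.5 Interpolation and general domains

**Exact interpolation.** Let $u$ be as in Theorem 2, and let $\Sigma\subset K$ be finite. For $f\in Y$, let $Jf$ be the vector of values $\partial_x^lf(z)$ with $z\in\Sigma$ and $l\le k-1$. We first show that $J$ restricted to $\mathcal T_u$ is onto.

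If not, some nonzero functional $f\mapsto\mathrm{Re}\sum c_{z,l}\partial_x^lf(z)$ vanishes on $\mathcal T_u$. Let $n$ be the highest order occurring in it, with a coefficient $c\ne0$ at the point $(x_1,t_1)$. Choose a solution of $i\varphi_t=\varphi_{xx}$ with Schwartz data at $t_1$, equal to $1/c$ at $(x_1,t_1)$ and to $0$ at the other points of $\Sigma$ at that time. The wave packets
$$e_\xi=(i\xi)^{-n}e^{i\xi(x-x_1)+i\xi^2(t-t_1)}\varphi\big(x+2\xi(t-t_1),t\big)$$
lie in $\mathcal N$, and the functional tends to $1$ on them as $\xi\to+\infty$.

These packets cross $K$ in time $O(1/\xi)$, and $\int_{T_0}^{T_1}\|e_\xi\|_{H^l(K_t)}dt=O(\xi^{l-n-1})$. Put $v_\xi=\Theta'(u)^{-1}e_\xi\in\mathcal T_u$. By (7) and Gronwall's inequality,
$$\sup_t\|v_\xi-e_\xi\|_{H^l(K_t)}=O(\xi^{l-n-1}),\qquad l\le k .$$
Since $\|\partial_x^lf\|_\infty^2\le C\|f\|_{H^l}\|f\|_{H^{l+1}}$, we get $\partial_x^l(v_\xi-e_\xi)=O(\xi^{-1/2})$ uniformly for $l\le n$. So the functional tends to $1$ on $v_\xi$ as well, a contradiction.

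By Lemma 4, we can now choose Darboux variations of $u$ whose images under $J$ form a real basis. Let $\mathcal F_{\mathbf s}$ be the composition of the corresponding maps, each with its own parameter. The implicit function theorem gives a continuous function $\mathbf s(w)$, defined for $w$ near $u$ in $Y$, with
$$\mathbf s(u)=0,\qquad J\mathcal F_{\mathbf s(w)}w=Ju .$$
If $w\in\mathcal R$ tends to $u$, then so does the rogue wave $\mathcal F_{\mathbf s(w)}w$.

By (1), each derivative of order at most $d$ of a solution is a polynomial in its $x$-derivatives of order at most $2d$ and their conjugates. Taking $k=2d+4$ therefore gives both conclusions of Theorem 1(a) on $K$.

**Connected $\Omega$.** It suffices to find a strip $K$ with $K_0\subset K\subset\Omega$. Choose $[T_0,T_1]$ inside the time projection of $\Omega$ and containing that of $K_0$. Near each time in this interval, there is a fixed closed interval that lies in $\Omega_t$ and contains $(K_0)_t$ in its interior. Average the endpoints of these intervals with a smooth partition of unity in $t$. Because the slices of $\Omega$ are intervals, this gives the required $\alpha$ and $\beta$.

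**Disconnected $\Omega$.** The set $K_0$ meets finitely many components $\Omega_j$. By the slice condition, their time projections $I_j$ are disjoint open intervals. Let $w_j\in\mathcal R$ approximate and interpolate $u$ on the compact set $K_0\cap\Omega_j$, with error less than $\varepsilon/2$.

Choose open intervals $I_j'\Subset I_j$ containing the time projection of $K_0\cap\Omega_j$. Choose cutoffs $\theta_j\in C_c^\infty(I_j)$ of Gevrey class $2$ that equal $1$ on $I_j'$. By Lemma 5 in the appendix, (1) has a solution on some set $\{|x|<\delta\}$, analytic in $x$, with Cauchy data
$$\sum_j\theta_j(t)\,w_j(0,t),\qquad \sum_j\theta_j(t)\,\partial_xw_j(0,t)$$
at $x=0$. For $t\in I_j'$, equation (1) forces it to have the same Taylor series in $x$ as $w_j$, so it equals $w_j$ there. We obtain a single smooth solution on
$$\{|x|<\delta\}\cup\bigcup_j(\mathbb R\times I_j').$$
This open set is connected, contains $K_0$, and has intervals as slices. Applying the connected case to it, with error less than $\varepsilon/2$, proves Theorem 1(a). ∎

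### 3.6 Disconnected slices

We now prove Theorem 1(b). We use Lindelöf's theorem that an entire quotient of two entire functions of exponential type has exponential type [25].

By hypothesis, some point outside $\Omega$ lies horizontally between two points of $\Omega$. This point is a limit of points outside $\overline\Omega$. After a time shift, there is thus a rectangle $[x_-,x_+]\times[0,T]$ whose vertical sides lie in $\Omega$ and whose interior meets the complement of $\overline\Omega$.

Choose $F=f(x)g(t)\not\equiv0$, with smooth $f,g\ge0$, supported in the interior of the rectangle and outside $\overline\Omega$. The solutions $w^s$ of (8) solve (1) on $\Omega$. For $0\le t\le T$ they satisfy $w^s=sv+O(s^2)$ in every $H^l$, where
$$iv_t=v_{xx}+F,\qquad v(\cdot,0)=0 .$$
Suppose, for a contradiction, that for all small $s>0$ the function $w^s$ is a $C^1_{\rm loc}(\Omega)$ limit of smooth global solutions.

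*A limiting transfer matrix.* Fix $s$, and put $\ell=x_+-x_-$. For each approximating solution, the matrix $\Psi(x_+,t)\Psi(x_-,t)^{-1}$ has determinant $1$. Its norm is at most $e^{\ell|\mathrm{Im}\,\lambda|}$, because $Q$ is skew-Hermitian. This bound holds however large the solution is between the two sides.

By Montel's theorem at $t=0$ and the convergence on the two sides, a subsequence of these matrices converges to
$$\Lambda(t,\lambda)=\Phi_+(t,\lambda)\,\Lambda(0,\lambda)\,\Phi_-(t,\lambda)^{-1},\qquad \|\Lambda(t,\lambda)\|\le e^{\ell|\mathrm{Im}\,\lambda|}. \tag{16}$$
Here $\Phi_\pm$ solve the time equation in (3) for $w^s$ at $x_\pm$, with $\Phi_\pm(0)=I$.

For small $t>0$ we have $w^s=0$, so the off-diagonal entries of $\Lambda(t)$ are those of $\Lambda(0)$ multiplied by $e^{\pm4i\lambda^2t}$. By Lindelöf's theorem they vanish. Hence $\Lambda(0)=\mathrm{diag}(c_s,1/c_s)$, where $c_s$ is entire and $|c_s|^{\pm1}\le e^{\ell|\mathrm{Im}\,\lambda|}$.

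*The limit $s\to0$.* Put $H_\pm=\Phi_\pm(T)e^{-2i\lambda^2T\sigma_3}$, so that $\Lambda(T)=H_+\Lambda(0)H_-^{-1}$. For fixed $\lambda$ we have $H_\pm=I+O(s)$ and $(H_\pm)_{12}=sb_\pm+O(s^2)$, where
$$b_\pm(\lambda)=-\int_0^Te^{4i\lambda^2(T-t)}(2\lambda v+iv_x)(x_\pm,t)\,dt .$$
For real $\lambda$ the matrices $\Phi_\pm$ are unitary, and Duhamel's formula gives $\|H_\pm-I\|\le Cs(1+|\lambda|)$. Thus $|\Lambda_{12}(T,\lambda)|\le Cs(1+|\lambda|)$ on the real axis. By (16) and the Phragmén–Lindelöf theorem in each half-plane,
$$|\Lambda_{12}(T,\lambda)|\le Cs(1+|\lambda|)e^{\ell|\mathrm{Im}\,\lambda|},\qquad\lambda\in\mathbb C .$$
Divide by $s$, and let $s\to0$ along a sequence for which $c_s\to c$ locally uniformly. We find that $b_+/c-cb_-$ has exponential type. So do $c$ and $1/c$.

*The contradiction.* The function $v$ is of Schwartz class in $x$ and solves the free equation for $x\notin(x_-,x_+)$. Integration by parts gives
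$$b_-=\int_{-\infty}^{x_-}e^{2i\lambda(y-x_-)}v(y,T)\,dy\quad(\mathrm{Im}\,\lambda\le0),$$
$$b_+=-\int_{x_+}^{\infty}e^{2i\lambda(y-x_+)}v(y,T)\,dy\quad(\mathrm{Im}\,\lambda\ge0).$$
So $b_-$ is bounded in the lower half-plane and $b_+$ in the upper one. Since $b_+/c-cb_-$ has exponential type, both $b_+$ and $b_-$ have exponential type in the whole plane.

Adding the integral over $[x_-,x_+]$, we see that the Fourier transform
$$\int_{\mathbb R}e^{2i\lambda y}v(y,T)\,dy=-i\int_{\mathbb R}e^{2i\lambda y}f(y)\,dy\;\int_0^Te^{4i\lambda^2(T-t)}g(t)\,dt$$
extends to an entire function of exponential type. By Lindelöf's theorem, the last integral has exponential type too. But on the ray $\lambda=re^{-i\pi/4}$ it is at least $\delta e^{\delta r^2}$ for some $\delta>0$. This contradiction proves Theorem 1(b). ∎

## 4. Solution dynamics

In the large-parameter patterns of [7–10], the isolated Peregrine peaks have height close to $3$, and their positions are tied to the roots of special polynomials. Theorem 1 shows that, once the order is free, any finite collection of peaks can occur.

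**Corollary 1.** Given distinct points $z_1,\dots,z_n\in\mathbb R^2$ and numbers $h_1,\dots,h_n>0$, there is a rogue wave $w\in\mathcal R$ such that $|w|$ has a nondegenerate local maximum in $(x,t)$ at each $z_j$, with $|w(z_j)|=h_j$.

**Proof.** Near its peak, the Peregrine solution satisfies $|u|^2=9-96x^2-128t^2+\cdots$. Translation and the scaling $u\mapsto cu(cx,c^2t)$ give a solution $v_j$ with a nondegenerate peak of height $h_j$ at $z_j$.

For each time occurring among the $z_j$, choose $C_c^\infty$ data at that time which agree with $v_j$ near each $z_j$ at that time. Solve (1) with these data on a thin time slab, taking the slabs disjoint. By (1), the resulting solution has the same derivatives as $v_j$ at $z_j$. Apply Theorem 1(a) to the union of the slabs, with $d=2$ and $\Sigma=\{z_1,\dots,z_n\}$. ∎

The wave in Corollary 1 will in general have further peaks. Rogue waves can also carry long-lived crests of any shape.

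**Corollary 2.** Let $X$ and $h>0$ be continuous real functions on $[T_0,T_1]$, and let $\varepsilon>0$. There are $w\in\mathcal R$ and a smooth function $\tilde X$ with $|\tilde X-X|<\varepsilon$ having the following property. For every $t\in[T_0,T_1]$, the profile $|w(\cdot,t)|$ has a nondegenerate local maximum at $\tilde X(t)$, of height within $\varepsilon$ of $h(t)$.

**Proof.** We may assume that $X$ and $h$ are polynomials. Lemma 5 gives a solution near the curve $x=X(t)$, with $u=h$ and $u_x=0$ on the curve. There, by (1),
$$(|u|^2)_x=0,\qquad (|u|^2)_{xx}=2\,\mathrm{Re}\big(h(ih'-2h^3)\big)=-4h^4<0 .$$
On a thin strip about the curve, $(|u|^2)_{xx}$ is therefore negative, and $(|u|^2)_x$ has opposite signs on the two edges. Both properties persist under $C^2$ approximation. Theorem 1(a) and the implicit function theorem give $w$ and $\tilde X$. ∎

Finally, Theorem 1(a) applies to unrelated solutions on disjoint time slabs. Within any bounded spatial window, a single rogue wave can thus be almost zero during one time interval, resemble a soliton during a second, and resemble a periodic wave during a third. The gaps between these intervals may be arbitrarily short.

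## 5. Summary and discussion

We have shown that the determinant solutions of Ohta and Yang are dense among all smooth solutions of the NLS equation on every open set whose time slices are intervals, and that they interpolate exactly at finitely many points. Among sets equal to the interior of their closure, no other domain has this property. Sufficiency comes from the completeness of squared eigenfunctions on curved strips. Necessity comes from a bound on the transfer matrix that is independent of the potential.

Two questions remain. The proof gives no bound on the order $N$ needed for a given accuracy. Also, part (b) needs room for a source outside $\overline\Omega$, so it does not decide the case of slices that are disconnected only by slits or other thin sets.

## Appendix

Here we solve (1) sideways from a curve. This use of Gevrey data is classical for the heat equation; see [14] for linear equations and [26] for a nonlinear case.

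**Lemma 5.** Let $I$ be an open interval and $X:I\to\mathbb R$ a smooth function. Suppose that each of $X'$, $f_0$ and $f_1$ satisfies $\sup_I|f^{(l)}|\le C^{l+1}(2l)!$ for all $l\ge0$. Then for some $\delta>0$, equation (1) has a smooth solution on $\{t\in I,\ |x-X(t)|<\delta\}$ that is analytic in $x$ and satisfies $u=f_0$, $u_x=f_1$ at $x=X(t)$.

**Proof.** Put $y=x-X(t)$ and $u=\sum_{j\ge0}c_j(t)y^j$. In the variables $(y,t)$, the problem becomes
$$u=f_0+yf_1+\partial_y^{-2}\big(iu_t-iX'u_y-2|u|^2u\big), \tag{17}$$
where $\partial_y^{-1}$ is integration from $y=0$. Fix $0<\rho<1/C$. For $0<\delta\le1$, use the norm
$$\|u\|_\delta=\sum_{j,l\ge0}\frac{j!}{(j+2l)!}\,\delta^j\rho^l\,\sup_I|c_j^{(l)}| .$$
Leibniz's rule and the inequality $\binom j{j'}\binom l{l'}\le\binom{j+2l}{j'+2l'}$ show that the series of finite norm form a Banach algebra. Conjugation of the coefficients is an isometry. The norms of $X'$ and $f_0+yf_1$ are bounded independently of $\delta$.

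Comparing weights term by term, we find that the operators $\partial_y^{-2}\partial_t$, $\partial_y^{-2}\partial_y$ and $\partial_y^{-2}$ have norms at most $\delta^2/\rho$, $\delta$ and $\delta^2$, respectively. For small $\delta$, the right side of (17) is therefore a contraction of the unit ball about $f_0+yf_1$.

For each $l$, the fixed point satisfies $\sup_I|c_j^{(l)}|\le C_l(1+j)^{2l}\delta^{-j}$. The series and all its derivatives thus converge locally uniformly for $|y|<\delta$. ∎
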